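\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\GS}{\mathcal S^{*}_{\dagger}}
\newcommand{\GSd}{\mathcal S'^{*}_{\dagger}}
\newcommand{\DL}{\mathcal D'^{*}_{L^1}}
\newcommand{\Bd}{\dot{\mathcal B}^{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Convolution of Gelfand-Shilov ultradistributions]{Convolution of Gelfand-Shilov ultradistributions. Optimal conditions on the weight sequences}
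\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weight sequences for which the classical definitions of convolution agree on the dual of a non-trivial Gelfand-Shilov space of Beurling or Roumieu type. The sequence $M_p$ governing the derivatives must have moderate growth, the sequence $A_p$ governing the decay must be derivation closed, and nothing else is needed. This removes two hypotheses from a theorem of Pilipovi\'c, Prangoski and Vindas and weakens a third. For arbitrary $A_p$ we find all implications between the definitions, and we characterize convolvability through the short-time Fourier transform with one fixed window.
\end{abstract}

\maketitle

\section*{Introduction}

Two distributions need not have a convolution, and several conditions have been proposed to decide when they do. The best known are those of Schwartz \cite{Schwartz}, Chevalley \cite{Chevalley} and Shiraishi \cite{Shiraishi}; their equivalence in $\DD'$ and in $\SSS'$ was proved in \cite{Shiraishi} (see also \cite{DiVo,HO}). The corresponding theory for non-quasianalytic ultradistributions was developed in \cite{KKP,Pil} in the Beurling case and in \cite{DPPV,PB} in the Roumieu case. Pilipovi\'c, Prangoski and Vindas reached the quasianalytic setting. Let $\GS$ be either of the Gelfand-Shilov spaces $\SSS^{(M_p)}_{(A_p)}(\RR^d)$ and $\SSS^{\{M_p\}}_{\{A_p\}}(\RR^d)$, and write $\varphi^{\Delta}(x,y)=\varphi(x+y)$. They proved \cite[Theorem 5.8]{PPV} that, for $f_1,f_2\in\GSd$, the following are equivalent:
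\begin{itemize}
\item[$i)$] $(f_1\otimes f_2)\varphi^{\Delta}\in\DL(\RR^{2d})$ for every $\varphi\in\GS$;
\item[$ii)$] $(\varphi*\check f_1)f_2\in\DL(\RR^d)$ for every $\varphi\in\GS$;
\item[$iii)$] $(\varphi*\check f_2)f_1\in\DL(\RR^d)$ for every $\varphi\in\GS$;
\item[$iv)$] $(\varphi*\check f_1)(\psi*f_2)\in L^1(\RR^d)$ for every $\varphi,\psi\in\GS$.
\end{itemize}

Their theorem requires that both sequences satisfy Komatsu's conditions $(M.1)$ and $(M.2)$, that some power of $M_p$ be strongly non-quasianalytic (condition $(M.5)$), and that $p!\subset A_p$ (condition $(M.6)$). The last two hypotheses serve to construct a parametrix. Condition $(M.6)$ excludes all spaces of super-exponential decay, among them the Fourier invariant spaces with $M_p=A_p=p!^{\sigma}$, $\sigma<1$. To our knowledge the theorem has not been extended to this range. When Pilipovi\'c, Prangoski and Vu\v ckovi\'c \cite{PPVu} needed a convolution there, they adopted $ii)$ as the definition. Neyt \cite{Neyt1} has constructed convolutions between particular spaces of convolutors without a parametrix, which is a different question from the equivalence of $i)$--$iv)$ for arbitrary pairs.

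In this article we find the exact range of validity of the theorem. Assuming only that the sequences are logarithmically convex and that $\GS\neq\{0\}$, we show that there are three cases.
\begin{itemize}
\item[1.] If $M_p$ satisfies $(M.2)$ and $A_p$ satisfies the weaker condition $(M.2)'$, then $i)$--$iv)$ are equivalent (Theorem \ref{main}).
\item[2.] If $M_p$ satisfies $(M.2)$ and $A_p$ fails $(M.2)'$, then still
\[
i)\ \Longrightarrow\ iv)\ \Longleftrightarrow\ \big[\,ii)\ \text{and}\ iii)\,\big],
\]
but $iv)$ does not imply $i)$, and neither of $ii)$, $iii)$ implies the other (Theorems \ref{main} and \ref{sharpA}).
\item[3.] If $M_p$ fails $(M.2)$, the products in $i)$--$iii)$ cannot be formed in general. Moreover, there is a pair satisfying $iv)$ for which no element of $\GSd$ obeys Chevalley's formula \eqref{chev} for the convolution (Theorem \ref{sharpM}).
\end{itemize}
In the first two cases we also show that $i)$ is equivalent to the finiteness of an explicit integral involving the short-time Fourier transforms of $f_1$ and $f_2$. The test functions $\varphi$ thus disappear from the criterion.

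A parametrix need not exist under our hypotheses (Remark \ref{noparam}), and we use the short-time Fourier transform in its place. The use of this transform in spaces of test functions and convolutors is due to other authors; see \cite{BO,DNV2,DV,GZ,Neyt1}. The passage from sequences on $\ZZ^d$ to test functions in Section \ref{optimal} follows the approach to nuclearity of Debrouwere, Neyt and Vindas \cite{DNV1}. We use their characterization of nuclearity only to restate our result in Corollary \ref{final}.

Section \ref{preli} contains the notation and some elementary inequalities. In Section \ref{local} we obtain the localization formulas and define the products in $i)$--$iii)$ for arbitrary $A_p$. The convolution theorem is proved in Section \ref{conv}, and its optimality in Section \ref{optimal}.

\section{Preliminaries}\label{preli}

By a weight sequence we mean a sequence $M_p$ of positive numbers with $M_0=1$ and $M_p/M_{p-1}\to\infty$ which satisfies

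$(M.1)$ $M_p^2\le M_{p-1}M_{p+1}$, $p\in\ZZ_+$.

\noindent Two weight sequences $M_p$ and $A_p$ are fixed throughout. The following conditions are assumed only where indicated:

$(M.2)$ $M_{p+q}\le c_0H^{p+q}M_pM_q$, $p,q\in\NN$, for some $c_0,H\ge1$;

$(M.2)'$ $M_{p+1}\le c_0H^pM_p$, $p\in\NN$, for some $c_0,H\geq1$.

\noindent We put $M_\alpha=M_{|\alpha|}$. The associated function is $M(\rho)=\sup_p\log(\rho^p/M_p)$, and $A(\rho)$ is defined likewise. Let $m(\rho)$ be the number of $p\geq1$ with $M_p/M_{p-1}\le\rho$. Then the supremum is attained at $p=m(\rho)$, and $M(\rho)=\int_0^\rho m(\lambda)\,d\lambda/\lambda$ \cite[Section 3]{Komatsu}. By \cite[Proposition 3.6]{Komatsu}, $(M.2)$ holds if and only if
\begin{equation}\label{M2}
2M(\rho)\le M(H\rho)+\log c_0,\quad \rho\ge0,
\end{equation}
for some $c_0,H\geq 1$. We use the same $c_0,H$ in all these conditions.

On $\RR^\nu$, where $\nu$ will be $d$ or $2d$, set
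\[
w_h(x)=e^{A(h|x|)},\qquad v_h(\xi)=e^{M(h|\xi|)},\qquad h>0.
\]
By monotonicity,
\begin{equation}\label{max}
w_h(x_1+\dots+x_k)\le\max_jw_{kh}(x_j)\le\prod_jw_{kh}(x_j),
\end{equation}
and the same is true of $v_h$. We have $w_h/w_{2h}\to0$ at infinity. Both weights grow faster than every polynomial, so for each $\varepsilon>0$
\begin{equation}\label{sum}
w_h^{-\varepsilon},\,v_h^{-\varepsilon}\in L^1,\qquad \sup_x\sum_{k\in\ZZ^\nu}w_h(x-k)^{-\varepsilon}<\infty.
\end{equation}
If $M_p$ satisfies $(M.2)$, then $v_h/v_{Hh}\in L^1$ by \eqref{M2}. If $A_p$ satisfies $(M.2)'$, then $\rho e^{A(\rho)}\le c_0e^{A(H\rho)}$, and iteration gives
\begin{equation}\label{dc}
w_h/w_{H^{d+1}h}\in L^1(\RR^d).
\end{equation}

For $\varphi\in C^\infty(\RR^\nu)$, $h>0$ and $N\in\NN$ let
\[
[\varphi]_h(x)=\sup_\alpha\frac{h^{|\alpha|}|\partial^\alpha\varphi(x)|}{M_\alpha},\qquad
\|\varphi\|_{h,N}=\sup_x\,w_h(x)^N[\varphi]_h(x).
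\]
We denote by $\SSS_N=\SSS_N(\RR^\nu)$ the projective limit as $h\to\infty$ (Beurling case), resp.\ the inductive limit as $h\to0$ (Roumieu case), of the $(B)$-spaces defined by these norms. Thus $\SSS_0=\DD^*_{L^\infty}$ and $\SSS_1=\GS$. If $A_p$ satisfies $(M.2)$, then $\SSS_N=\GS$ for all $N\ge1$. \emph{We always assume that $\GS(\RR^d)\ne\{0\}$.} See \cite{GS,Neyt2} for criteria of non-triviality.

Since $M_pM_q\le M_{p+q}$, Leibniz' rule and \eqref{max} give
\begin{gather}
[\varphi\psi]_h\le[\varphi]_{2h}[\psi]_{2h},\qquad \|\varphi\psi\|_{h,N+K}\le\|\varphi\|_{2h,N}\|\psi\|_{2h,K},\label{leib}\\
\|\varphi(\cdot-t)\|_{h,N}\le w_{2h}(t)^N\|\varphi\|_{2h,N},\qquad \|e^{i\xi\cdot}\|_{h,0}\le v_h(\xi),\label{trans}\\
\|\varphi\otimes\psi\|_{h,N}\le\|\varphi\|_{2h,N}\|\psi\|_{2h,N},\qquad \|\varphi*\psi\|_{h,1}\le C\|\varphi\|_{2h,1}\|\psi\|_{2h,1}.\label{tens}
\end{gather}
For the last inequality one uses the consequence
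\begin{equation}\label{maxint}
\int w_{2h}(x-y)^{-N}w_{2h}(y)^{-N}dy\le Cw_h(x)^{-N},\quad N\ge1,
\end{equation}
of the first inequality in \eqref{max}. Under $(M.2)$ for $M_p$,
\begin{equation}\label{der}
\|\partial^\alpha\varphi\|_{h,N}\le c_0h^{-|\alpha|}M_\alpha\|\varphi\|_{Hh,N}.
\end{equation}
With $\hat G(\xi)=\int G(x)e^{-i\xi\cdot x}dx$, integration by parts and $|\xi|\le\sqrt\nu\max_j|\xi_j|$ yield
\begin{equation}\label{four}
v_h(\xi)|\hat G(\xi)|\le\int[G]_{\sqrt\nu h}(x)\,dx.
\end{equation}

A linear functional $u$ on $\SSS_N$ is continuous if and only if $|\langle u,\varphi\rangle|\le C\|\varphi\|_{h,N}$ for some $h$ (resp.\ for every $h$, with $C=C(h)$). Most of our statements have this form: an inequality which weakens as $h$ grows is to hold for some (resp.\ every) $h$. We deduce one such statement from others by passing from the parameter $h$ to $Lh$, where $L\ge1$ depends only on $d$ and $H$. In doing so, $h$ is taken large in the Beurling case. In the Roumieu case it is taken so small that the finitely many fixed test functions involved have finite norms with parameter $Lh$. The constant $C$ may depend on $h$, on these functions and on the given ultradistributions. Both $C$ and $L$ may change from line to line.

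We say that a sequence \emph{converges boundedly} in $\SSS_N$ if it converges pointwise and is bounded in $\|\cdot\|_{h,N}$ for every (resp.\ some) $h$.

\begin{lemma}\label{bdd}
If $N\ge1$, a boundedly convergent sequence converges in $\SSS_N$.
\end{lemma}

\begin{proof}
Let $\varphi_n\to\varphi$ pointwise and $\|\varphi_n\|_{2h,N}\le C$. By Ascoli's theorem $\varphi_n\to\varphi$ in $C^\infty$. Moreover,
\[
h^{|\alpha|}w_h^N|\partial^\alpha(\varphi_n-\varphi)|/M_\alpha\le2C\,2^{-|\alpha|}(w_h/w_{2h})^N,
\]
which is small when $|\alpha|$ or $|x|$ is large. Hence $\|\varphi_n-\varphi\|_{h,N}\to0$.
\end{proof}

We shall integrate $\SSS_N$-valued functions $\lambda\mapsto\Phi_\lambda$, $N\geq1$, such that $\int\|\Phi_\lambda\|_{h,N}d\lambda<\infty$ for every (resp.\ some) $h$. Up to a measurable scalar factor they will be continuous, by Lemma \ref{bdd}. Such integrals converge in $\SSS_N$ and commute with continuous functionals.

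The space $\GS$ is invariant under translations, dilations and conjugation. Starting from $|\varphi|^2$, with $0\neq\varphi\in\GS$, we may therefore fix a real $\kappa\in\SSS_2(\RR^d)$ with $\kappa(0)=1$ and $\int\kappa^4=1$. We reserve the notation
\[
\theta=\kappa^2,\qquad\omega=\theta^2,\qquad\zeta_n=\theta(\cdot/n).
\]
Then $\theta,\zeta_n\in\SSS_4$, $\|\theta\|_{L^2}=1$, $\int\omega=1$, and $\zeta_n\to1$ boundedly in $\SSS_0$. On $\RR^{2d}$ the role of $\zeta_n$ is played by $\zeta_n\otimes\zeta_n$. By Lemma \ref{bdd}, $\zeta_n\varphi\to\varphi$ in $\GS$, so $\SSS_2$ is dense in $\GS$.

\section{Localization and integrable ultradistributions}\label{local}

In this section and the next, $M_p$ satisfies $(M.2)$ and $A_p$ is arbitrary.

\subsection{Localization}
The first lemma replaces partitions of unity. The integral in it is only a weak one, and for this reason no condition on $A_p$ is needed.

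\begin{lemma}\label{pu}
Let $N\ge1$, $u\in\SSS_N'$, $\chi\in\SSS_N$ and $\psi\in\SSS_1$. Then $t\mapsto\langle u,\chi\psi(\cdot-t)\rangle$ is integrable, and
\[
\langle u,\chi\cdot(b*\psi)\rangle=\int b(t)\langle u,\chi\psi(\cdot-t)\rangle dt,\quad b\in L^\infty.
\]
\end{lemma}

\begin{proof}
For compactly supported $b$ the formula follows by integration in $\SSS_N$. Since
\begin{equation}\label{bpsi}
\|b*\psi\|_{h,0}\le C\|b\|_{L^\infty}\|\psi\|_{h,1},
\end{equation}
its left side is bounded by $C\|b\|_{L^\infty}$, which proves the integrability. For general $b$, truncate and apply Lemma \ref{bdd}.
\end{proof}

For a window $\gamma\in\SSS_2(\RR^\nu)$ put $\gamma_{t,\xi}(x)=e^{i\xi\cdot(x-t)}\gamma(x-t)$ and
\[
V_\gamma u(t,\xi)=\langle u,\gamma_{t,\xi}\rangle,\qquad
c_\chi(t,\xi)=(2\pi)^{-\nu}\int\chi(t+y)\overline{\gamma(y)}e^{-i\xi\cdot y}dy,
\]
for $u\in\SSS_2'$ and $\chi\in\SSS_0$. Up to normalization these are short-time Fourier transforms. By \eqref{leib} and \eqref{trans}, for $N\le2$,
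\begin{equation}\label{atom}
\|\gamma_{0,\xi}\|_{h,N}\le Cv_{2h}(\xi),\qquad\|\gamma_{t,\xi}\|_{h,N}\le Cw_{2h}(t)^Nv_{4h}(\xi).
\end{equation}

\begin{lemma}\label{stft}
$a)$ For $N\in\{0,1,2\}$ we have $|c_\chi(t,\xi)|\le C\|\chi\|_{Lh,N}\,w_h(t)^{-N}v_h(\xi)^{-1}$.

$b)$ Let $\|\gamma\|_{L^2}=1$, $N\in\{1,2\}$, $u\in\SSS_N'$ and $\chi\in\SSS_N$. Then
\[
\langle u,\chi|\gamma(\cdot-t)|^2\rangle=\int c_\chi(t,\xi)V_\gamma u(t,\xi)d\xi,\qquad
\langle u,\chi\rangle=\int\Big(\int c_\chi(t,\xi)V_\gamma u(t,\xi)d\xi\Big)dt.
\]
\end{lemma}

\begin{proof}
With $k=2\sqrt\nu h$, \eqref{four} and \eqref{leib} give
\[
v_h(\xi)|c_\chi(t,\xi)|\le C\|\chi\|_{k,N}\int w_k(t+y)^{-N}w_k(y)^{-2}dy.
\]
Thus $a)$ follows from \eqref{sum} and \eqref{maxint}. By Fourier inversion, $\chi|\gamma(\cdot-t)|^2=\int c_\chi(t,\xi)\gamma_{t,\xi}d\xi$. This integral converges in $\SSS_N$ by \eqref{atom} and by $a)$ with parameter $4Hh$. This proves the first formula in $b)$, and Lemma \ref{pu} gives the second.
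\end{proof}

\subsection{The space $\DL$}
Let $\Bd$ be defined as $\SSS_0$ is, but using only functions all of whose derivatives vanish at infinity. Its dual is $\DL$. Let $\chi\in\Bd$. The sequence $\zeta_n\chi$ is bounded in $\SSS_0$, and each of its derivatives converges uniformly to that of $\chi$. Doubling the parameter as in Lemma \ref{bdd}, we get $\zeta_n\chi\to\chi$ in $\Bd$. So $\DL$ is a subspace of $\SSS_2'$, and $u\in\SSS_2'$ belongs to it if and only if, for some (resp.\ every) $h$,
\begin{equation}\label{int}
|\langle u,\chi\rangle|\le C_u\|\chi\|_{h,0},\quad\chi\in\SSS_2.
\end{equation}

\begin{lemma}\label{integrable}
Let $u\in\DL$.

$a)$ If \eqref{int} holds, then $\int|\langle u,\psi(\cdot-t)\rangle|dt\le CC_u\|\psi\|_{h,1}$ for $\psi\in\SSS_2$, with $C$ independent of $u$.

$b)$ There is a unique extension of $u$ to $\DD^*_{L^\infty}$ which is sequentially continuous for bounded convergence.
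\end{lemma}

\begin{proof}
For $a)$, apply \eqref{int} and \eqref{bpsi} to $b*\psi$, with $b$ compactly supported and $|b|\le1$. Let $\gamma$ be a normalized window. By $a)$ and \eqref{atom}, $\iint|V_\gamma u(t,\xi)|v_{2Hh}(\xi)^{-1}d\xi dt<\infty$. Lemma \ref{stft} and dominated convergence now show that $\chi\mapsto\iint c_\chi V_\gamma u$ is an extension of the required kind. It is unique because $\zeta_n\chi\to\chi$ boundedly.
\end{proof}

In particular $\langle u,1\rangle=\lim_n\langle u,\zeta_n\rangle$. This is also the value of the pairing used in \cite[Section 5]{PPV}.

\subsection{Products}
Let $f\in\GSd$ satisfy $|\langle f,\varphi\rangle|\le C\|\varphi\|_{h,1}$, and put
\[
g_\varphi(t)=(\varphi*\check f)(t)=\langle f,\varphi(\cdot+t)\rangle,\quad\varphi\in\GS.
\]
Lemma \ref{bdd}, applied to difference quotients, shows that $g_\varphi$ is smooth and $\partial^\alpha g_\varphi=g_{\partial^\alpha\varphi}$. By \eqref{trans}, \eqref{der} and \eqref{leib},
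\begin{equation}\label{mult}
[g_\varphi]_{2h}\le C\|\varphi\|_{2Hh,1}w_{2h},\qquad\|g_\varphi\chi\|_{h,1}\le C\|\varphi\|_{2Hh,1}\|\chi\|_{2h,2}.
\end{equation}
Hence, for $f_1,f_2\in\GSd$, the product $(\varphi*\check f_1)f_2:\chi\mapsto\langle f_2,(\varphi*\check f_1)\chi\rangle$ belongs to $\SSS_2'(\RR^d)$.

Next let $\Phi\in\SSS_2(\RR^{2d})$ and $G(y)=\langle f_1,\Phi(\cdot,y)\rangle$. As $w_h(x)w_h(y)\le w_h(x,y)^2$, \eqref{der} gives $\|G\|_{h,1}\le C\|\Phi\|_{Hh,2}$. So $\langle f_1\otimes f_2,\Phi\rangle=\langle f_2,G\rangle$ defines an element of $\SSS_2'(\RR^{2d})$. The order of the two pairings is immaterial, by Lemma \ref{stft} $b)$ with the window $\theta\otimes\theta$. Since $\varphi^\Delta\in\SSS_0(\RR^{2d})$, also $(f_1\otimes f_2)\varphi^\Delta\in\SSS_2'(\RR^{2d})$.

Conditions $i)$--$iv)$ of the Introduction are therefore meaningful for every $A_p$. If $A_p$ satisfies $(M.2)$, then $\SSS_2=\GS$ and they are exactly the conditions of \cite{PPV}.

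\section{Convolvability of two ultradistributions}\label{conv}

We fix $f_1,f_2\in\GSd(\RR^d)$ and write $g^j_\varphi=\varphi*\check f_j$. Note that $g^j_\varphi(t+y)=g^j_{\varphi(\cdot+y)}(t)$ and $(\check\psi*f_2)(t)=g^2_\psi(-t)$. The second identity shows that $iv)$ is symmetric in $f_1$ and $f_2$.

\begin{lemma}\label{uniform}
If $i)$, $ii)$ or $iv)$ holds, then for some (resp.\ every) $h$ we have, in the same order,
\begin{align}
|\langle f_1\otimes f_2,\varphi^\Delta\chi\rangle|&\le C\|\varphi\|_{h,1}\|\chi\|_{h,0},&&\varphi\in\GS,\ \chi\in\SSS_2(\RR^{2d}),\label{u1}\\
|\langle f_2,g^1_\varphi\chi\rangle|&\le C\|\varphi\|_{h,1}\|\chi\|_{h,0},&&\varphi\in\GS,\ \chi\in\SSS_2(\RR^d),\label{u2}\\
\int|g^1_\varphi(t)g^2_\psi(-t)|dt&\le C\|\varphi\|_{h,1}\|\psi\|_{h,1},&&\varphi,\psi\in\GS.\label{u4}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the $(F)$-spaces $\GS$ and $\Bd$ in the Beurling case, and their Banach steps with parameter $h$ in the Roumieu case. Under $i)$ or $ii)$ we have a bilinear form on $X\times Y$ which is continuous in $\chi$. As a function of $\varphi$, it is the pointwise limit of the continuous functionals obtained on replacing $\chi$ by $\zeta_n\chi$. So it is continuous in $\varphi$ by the Banach-Steinhaus theorem. Under $iv)$ we have a bilinear mapping $X\times X\to L^1$, which is separately continuous by the closed graph theorem. Separately continuous bilinear mappings on $(F)$-spaces are continuous.
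\end{proof}

\begin{definition}[{cf.\ \cite[Definition 5.7]{PPV}}]
When $i)$ holds, $f_1$ and $f_2$ are called convolvable, and their convolution is given by $\langle f_1*f_2,\varphi\rangle=\langle(f_1\otimes f_2)\varphi^\Delta,1\rangle$.
\end{definition}

By \eqref{u1}, $f_1*f_2\in\GSd$. For a window $\gamma\in\SSS_2(\RR^d)$ we introduce the envelopes
\[
F^\gamma_{j,h}(t)=\int|V_\gamma f_j(t,\xi)|e^{-M(h|\xi|)}d\xi,\quad j=1,2,
\]
and we abbreviate $F_{j,h}=F^\theta_{j,h}$. Lemma \ref{stft}, applied to translates of $f_j$, gives for $N\in\{1,2\}$ and $\psi\in\SSS_N$
\begin{equation}\label{piece}
|g^j_{\psi\omega(\cdot-r)}(-t)|\le C\|\psi\|_{Lh,N}\,w_{2h}(r)^{-N}F_{j,h}(r+t).
\end{equation}

\begin{proposition}\label{half}
Condition $ii)$ holds if and only if, for some (resp.\ every) $h$,
\begin{equation}\label{E2}
\int|g^1_\varphi(t)|F_{2,h}(t)\,dt\le C\|\varphi\|_{h,1},\quad\varphi\in\GS.
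\end{equation}
\end{proposition}

\begin{proof}
$\Rightarrow$. Put
\[
\varphi_\eta(x)=(2\pi)^{-d}\int\varphi(x-z)\kappa(z)e^{-i\eta\cdot z}dz.
\]
Apply Lemma \ref{stft} $a)$ to $\partial^\alpha\varphi$, with the window $\check\kappa$, and then \eqref{der}. We find, for all (resp.\ all small) $k>0$,
\begin{equation}\label{eta}
\|\varphi_\eta\|_{k,1}\le C\|\varphi\|_{Lk,1}v_k(\eta)^{-1}.
\end{equation}
Fourier inversion gives $\varphi(x-z)\kappa(z)=\int\varphi_\eta(x)e^{i\eta\cdot z}d\eta$. Replacing $x$ by $x+y$ and $z$ by $y-t$, we obtain
\[
\varphi(x+t)\kappa(y-t)=\int\varphi_\eta(x+y)e^{i\eta\cdot(y-t)}d\eta.
\]
Apply $f_1$ in $x$, multiply by $\kappa_{t,\xi}(y)$, and apply $f_2$ in $y$. Both integrals in $\eta$ converge in $\GS$, by \eqref{eta}, \eqref{mult} and \eqref{atom}. Since $\kappa^2=\theta$, the result is
\[
g^1_\varphi(t)V_\theta f_2(t,\xi)=\int\langle g^1_{\varphi_\eta}f_2,\kappa_{t,\xi+\eta}\rangle d\eta.
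\]
Now \eqref{u2}, Lemma \ref{integrable} $a)$, \eqref{atom} and \eqref{eta} with $k=4Hh$ imply
\[
\int|g^1_\varphi(t)V_\theta f_2(t,\xi)|dt\le C\int\|\varphi_\eta\|_{h,1}v_{2h}(\xi+\eta)d\eta\le C\|\varphi\|_{Lh,1}v_{4h}(\xi).
\]
Divide by $v_{4Hh}(\xi)$ and integrate to get \eqref{E2} with parameter $Lh$.

$\Leftarrow$. Let $\chi\in\SSS_2$ and $k=2\sqrt dh$. We use the window $\theta$. By \eqref{four} and \eqref{leib},
\begin{align*}
v_h(\xi)|c_{g^1_\varphi\chi}(t,\xi)|&\le\int[g^1_\varphi]_k(t+y)\,[\chi(t+\cdot)\theta]_k(y)\,dy\\
&\le C\|\chi\|_{2k,0}\sum_\beta\frac{k^{|\beta|}}{M_\beta}\int|\partial^\beta g^1_\varphi(t+y)|w_k(y)^{-2}dy.
\end{align*}
Applying \eqref{E2} to $\partial^\beta\varphi(\cdot+y)$, and then \eqref{trans} and \eqref{der}, we have
\[
\int|\partial^\beta g^1_\varphi(t+y)|F_{2,h}(t)dt\le Cw_k(y)(2k)^{-|\beta|}M_\beta\|\varphi\|_{2Hk,1}.
\]
Hence Lemma \ref{stft} $b)$, with $N=1$, yields
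\[
|\langle f_2,g^1_\varphi\chi\rangle|\le C\|\chi\|_{2k,0}\|\varphi\|_{2Hk,1}\sum_\beta2^{-|\beta|}\int w_k(y)^{-1}dy.
\]
So $g^1_\varphi f_2$ satisfies \eqref{int} with parameter $2k$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $M_p$ satisfy $(M.2)$, let $f_1,f_2\in\GSd(\RR^d)$, and let $0\ne\gamma\in\SSS_2(\RR^d)$. Besides $i)$--$iv)$, consider the condition
\begin{itemize}
\item[$v)$] for some (resp.\ every) $h>0$,
\[
\iint F^\gamma_{1,h}(x)F^\gamma_{2,h}(y)e^{-A(h|x+y|)}dxdy<\infty.
\]
\end{itemize}
Then:

$a)$ For every $A_p$ we have $v)\Leftrightarrow i)\Rightarrow iv)\Leftrightarrow[\,ii)$ and $iii)\,]$. In particular, $v)$ does not depend on $\gamma$.

$b)$ If $A_p$ satisfies $(M.2)'$, all five conditions are equivalent.

$c)$ If $iv)$ holds, there is exactly one $f\in\GSd$ such that
\begin{equation}\label{chev}
\langle f,\varphi*\psi\rangle=\int(\varphi*\check f_1)(t)\,(\check\psi*f_2)(t)\,dt,\quad\varphi,\psi\in\GS.
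\end{equation}
It is given by $\langle f,\varphi\rangle=\langle(\varphi*\check f_1)f_2,1\rangle=\langle(\varphi*\check f_2)f_1,1\rangle$, and it equals $f_1*f_2$ when $i)$ holds.
\end{theorem}

\begin{proof}
We may assume $\|\gamma\|_{L^2}=1$. Write $U=f_1\otimes f_2$, and $z^+=x+y$ for $z=(x,y)\in\RR^{2d}$.

$v)\Rightarrow i)$. Let $\varphi\in\GS$ and $\chi\in\SSS_2(\RR^{2d})$, and use the window $\gamma\otimes\gamma$. By \eqref{M2}, $v_h(\xi)v_h(\eta)\le c_0v_{Hh}(\xi,\eta)$. So \eqref{four} and \eqref{leib} show that $v_h(\xi)v_h(\eta)|c_{\varphi^\Delta\chi}(z,(\xi,\eta))|$ is at most
\[
C\|\varphi\|_{Lh,1}\|\chi\|_{Lh,0}\iint\frac{dx'dy'}{w_{3h}(z^++x'+y')w_{3h}(x')^2w_{3h}(y')^2}\le\frac{C\|\varphi\|_{Lh,1}\|\chi\|_{Lh,0}}{w_h(z^+)},
\]
where the last step uses \eqref{max}. Also $V_{\gamma\otimes\gamma}U(z,(\xi,\eta))=V_\gamma f_1(x,\xi)V_\gamma f_2(y,\eta)$. Lemma \ref{stft} $b)$ and $v)$ now give $|\langle U,\varphi^\Delta\chi\rangle|\le C\|\varphi\|_{Lh,1}\|\chi\|_{Lh,0}$.

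$i)\Rightarrow v)$. We claim that \eqref{u1} implies
\begin{equation}\label{claim}
\int_{\RR^{2d}}\frac{|\langle U,\Phi(\cdot-z)\rangle|}{w_{3h}(z^+)}dz\le C\|\Phi\|_{9h,2},\quad\Phi\in\SSS_2(\RR^{2d}).
\end{equation}
For $s\in\RR^d$ set $\Psi_s(u)=\theta(u^+-s)\Phi(u)$ and $\Phi_s(u)=\omega(u^+-s)\Phi(u)$. Since $|s|\le3\max\{|u^+-s|,|u|\}$, we have $w_{3h}(s)\le w_{9h}(u^+-s)w_{9h}(u)$. Therefore
\[
[\Psi_s]_h(u)\le\frac{C\|\Phi\|_{9h,2}}{w_{9h}(u^+-s)^2w_{9h}(u)^2}\le\frac{C\|\Phi\|_{9h,2}}{w_{3h}(s)^{3/2}w_{9h}(u)^{1/2}}.
\]
Take $z_0\in[0,1)^{2d}$, a finite set $Z\subset z_0+\ZZ^{2d}$, and numbers $\lambda_z$, $z\in Z$, of modulus one. For signs $\epsilon_a=\pm1$ indexed by $Z^+=\{z^+|\,z\in Z\}$, put
\[
\varphi=\sum_{a\in Z^+}\epsilon_a\frac{\theta(\cdot-a-s)}{w_{3h}(a)},\qquad\chi=\sum_{z\in Z}\lambda_z\epsilon_{z^+}\Psi_s(\cdot-z).
\]
By \eqref{max} and \eqref{sum}, uniformly in all these choices,
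\[
\|\varphi\|_{h,1}\le Cw_{3h}(s),\qquad\|\chi\|_{h,0}\le C\|\Phi\|_{9h,2}\,w_{3h}(s)^{-3/2}.
\]
The average of $\varphi^\Delta\chi$ over all choices of signs is $\sum_{z\in Z}\lambda_z\Phi_s(\cdot-z)/w_{3h}(z^+)$. Applying \eqref{u1}, choosing the $\lambda_z$ suitably and letting $Z$ grow, we get
\[
\sum_{z\in z_0+\ZZ^{2d}}\frac{|\langle U,\Phi_s(\cdot-z)\rangle|}{w_{3h}(z^+)}\le C\|\Phi\|_{9h,2}\,w_{3h}(s)^{-1/2}.
\]
As $n\to\infty$, $\int_{|s|\le n}\Phi_sds\to\Phi$ boundedly in $\SSS_2$. Hence $|\langle U,\Phi(\cdot-z)\rangle|\le\int|\langle U,\Phi_s(\cdot-z)\rangle|ds$, and integration in $z_0$ and $s$ proves \eqref{claim}. Now take $\Phi=\gamma_{0,\xi}\otimes\gamma_{0,\eta}$, for which $\|\Phi\|_{9h,2}\le Cv_{36h}(\xi)v_{36h}(\eta)$. Dividing \eqref{claim} by $v_{36Hh}(\xi)v_{36Hh}(\eta)$ and integrating, we obtain $v)$.

$i)\Rightarrow ii),\,iii)$. For $\chi\in\SSS_2(\RR^d)$,
\[
\langle U,\varphi^\Delta(\zeta_n\otimes\chi)\rangle=\langle f_2,(\varphi*(\zeta_nf_1)^\vee)\chi\rangle.
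\]
The functionals $\zeta_nf_1$ are equicontinuous and tend weakly to $f_1$. By \eqref{mult}, $(\varphi*(\zeta_nf_1)^\vee)\chi\to g^1_\varphi\chi$ boundedly in $\GS$. Thus
\begin{equation}\label{fub}
\langle g^1_\varphi f_2,\chi\rangle=\langle U\varphi^\Delta,1\otimes\chi\rangle,
\end{equation}
and \eqref{u1} bounds this by $C\|\varphi\|_{h,1}\|\chi\|_{2h,0}$. This is $ii)$, and $iii)$ follows by symmetry.

$iv)\Rightarrow ii),\,iii)$. Take $\psi=\theta_{0,\xi}$ in \eqref{u4}. We get $\int|g^1_\varphi(t)V_\theta f_2(t,\xi)|dt\le C\|\varphi\|_{h,1}v_{2h}(\xi)$, hence \eqref{E2} with parameter $2Hh$. So $ii)$ holds by Proposition \ref{half}, and $iii)$ follows by symmetry.

$ii)$ and $iii)\Rightarrow iv)$. Fix $\varphi,\psi\in\GS$. By Lemma \ref{pu}, for each $t$,
\[
g^1_\varphi(t)g^2_\psi(-t)=\iint g^1_{\varphi\omega(\cdot-s)}(t)\,g^2_{\psi\omega(\cdot-r)}(-t)\,dsdr,
\]
and the integral converges absolutely. Let $I_1(t)$ and $I_2(t)$ be the parts with $|s|\ge|r|$ and $|s|<|r|$. Again by Lemma \ref{pu},
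\[
I_1(t)=\int g^1_{\varphi^r}(t)\,g^2_{\psi\omega(\cdot-r)}(-t)\,dr,\qquad\varphi^r=\varphi\int_{|s|\ge|r|}\omega(\cdot-s)ds.
\]
From \eqref{piece} and \eqref{E2} we infer
\[
\|I_1\|_{L^1}\le C\int\frac{dr}{w_{2h}(r)}\int|g^1_{\varphi^r}(t-r)|F_{2,h}(t)dt\le C\int\frac{\|\varphi^r(\cdot-r)\|_{h,1}}{w_{2h}(r)}dr.
\]
The point of the splitting is that the norm in the last integral is bounded in $r$. Indeed, if $|s|\ge|r|$, then $|x+r|\le2|x|+|x-s|$, so $w_h(x+r)\le w_{3h}(x)w_{3h}(x-s)$. Consequently
\[
w_h(x+r)[\varphi^r]_h(x)\le\|\varphi\|_{3h,1}\|\omega\|_{3h,2}\int w_{3h}(x-s)^{-1}ds\le C.
\]
Thus $I_1\in L^1$. After the substitution $t\mapsto-t$, the same argument with $iii)$ in place of $ii)$ gives $I_2\in L^1$. This completes the proof of $a)$.

To prove $b)$, it suffices by $a)$ and symmetry to deduce $v)$ from $ii)$ for $\gamma=\theta$. Take $\varphi=\theta_{s,\xi}$ in \eqref{E2}. By \eqref{atom},
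\[
\int|V_\theta f_1(s-t,\xi)|F_{2,h}(t)dt\le Cw_{2h}(s)v_{4h}(\xi).
\]
Divide by $w_{2H^{d+1}h}(s)v_{4Hh}(\xi)$ and integrate in $s$ and $\xi$. The right side stays finite by \eqref{dc}, and we obtain $v)$.

It remains to prove $c)$. By $a)$ and \eqref{u2}, $\langle f,\varphi\rangle=\langle g^1_\varphi f_2,1\rangle$ defines an element of $\GSd$. Both sides of \eqref{chev} are continuous in $\psi$, by \eqref{tens} and \eqref{u4}. So we may assume $\psi\in\SSS_2$. Then $\varphi*\psi=\int\psi(r)\varphi(\cdot-r)dr$ in $\GS$, whence $g^1_{\varphi*\psi}=g^1_\varphi*\psi$. As $\zeta_n\in\SSS_4$, we have $\|\zeta_n\psi(\cdot-t)\|_{h,1}\le C_nw_{2h}(t)^{-2}$ for every (resp.\ every small, depending on $n$) $h$. Together with \eqref{mult} this justifies
\[
\langle g^1_{\varphi*\psi}f_2,\zeta_n\rangle=\int g^1_\varphi(t)\langle f_2,\zeta_n\psi(\cdot-t)\rangle dt.
\]
The functions $\zeta_n(\cdot+t)\psi$ are bounded in $\SSS_2$, uniformly in $n$ and $t$. By Lemma \ref{pu} and \eqref{piece}, the integrand is therefore dominated by
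\[
C|g^1_\varphi(t)|\int F_{2,h}(r+t)w_{2h}(r)^{-2}dr.
\]
This function of $t$ is integrable, because $\int|g^1_\varphi(t)|F_{2,h}(r+t)dt\le Cw_{2h}(r)$ by \eqref{E2} and \eqref{trans}. Letting $n\to\infty$ gives \eqref{chev}.

For every $\varphi\in\GS$, the sequence $\varphi*(n^d\omega(n\,\cdot))$ converges boundedly to $\varphi$ in $\GS$. So \eqref{chev} determines $f$. The formula is unchanged when $(f_1,\varphi)$ and $(f_2,\psi)$ are interchanged, which gives the second expression for $f$. Finally, under $i)$, take $\chi=\zeta_n$ in \eqref{fub} and use Lemma \ref{integrable} $b)$ to see that $f=f_1*f_2$.
\end{proof}

\begin{example}
The five conditions are equivalent in each of the following cases.
\begin{itemize}
\item[1)] $M_p=p!^\sigma$ and $A_p=p!^\tau$, with $\sigma,\tau>0$ and $\sigma+\tau>1$ (resp.\ $\sigma+\tau\ge1$). This is the whole range of non-triviality \cite{GS,Neyt2}, whereas $(M.6)$ forces $\tau\ge1$. In particular, the convolution defined in \cite{PPVu} is the convolution in the sense of Schwartz.
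\item[2)] $M_p=\prod_{j=1}^p\log(j+2)$ and $A_p=p!^2$. Here $(M.5)$ fails. The space contains the Fourier transforms of the compactly supported functions of Gevrey order $3/2$.
\item[3)] $M_p=p!$ and $A_p=e^{p^2}$. Here $A_p$ fails $(M.2)$.
\end{itemize}
\end{example}

\begin{remark}\label{noparam}
In example 1), let $\sigma>1/2$ and $\tau<1$. The parametrix of \cite[Proposition 2.2]{PPV} would provide an ultrapolynomial $P$ of class $*$ and a function $G$ of super-exponential decay with $P(D)G=\delta$. Then $P\hat G=1$ on $\CC^d$, so $P$ is zero-free and of order at most $1/\sigma<2$. By Hadamard's theorem, $\hat G(\xi_1,0,\dots,0)=e^{a+b\xi_1}$, contrary to the Riemann-Lebesgue lemma. So no such parametrix exists.
\end{remark}

\section{Optimality of the conditions on the weight sequences}\label{optimal}

We first show that $(M.2)'$ cannot be dropped for any $A_p$. The examples are measures carried by an orthant. They can therefore be convolved in $\DD'$, and the obstruction is one of growth, as in the examples of Dierolf and Voigt \cite{DiVo}. We use the Rudin-Shapiro polynomials \cite{Rudin}: if $R$ is a power of two, there are signs $\epsilon_0,\dots,\epsilon_{R-1}$ with $|\sum_k\epsilon_kz^k|\le\sqrt{2R}$ for $|z|=1$.

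\begin{theorem}\label{sharpA}
Let $M_p$ satisfy $(M.2)$ and let $A_p$ fail $(M.2)'$. There is a measure $f$ on $\ZZ^d$, with $f,|f|\in\GSd$, such that

$a)$ the pair $(f,f)$ satisfies $ii)$, $iii)$ and $iv)$, but not $i)$;

$b)$ the pair $(f,|f|)$ satisfies $ii)$, but not $iii)$.
\end{theorem}

\begin{proof}
Let $a_p=A_p/A_{p-1}$. By hypothesis, $(\log a_p)/p$ is unbounded. Given $n\in\ZZ_+$, let $R$ be the power of two with $a_p/(2n)\le R<a_p/n$. The counting function of $A_p$ is less than $p$ on $[0,a_p)$, so $A(nR)-A(R/n)\le2p\log n$. Taking $(\log a_p)/p$ large, we find arbitrarily large powers of two $R_n$ with
\[
A(nR_n)-A(R_n/n)\le n^{-1}\log R_n.
\]
Put $E_n=e^{A(R_n)}$ and $b_n=E_n^{1/2}R_n^{-7d/8}$. We choose the $R_n$ inductively so that also $R_1\geq2$, $R_{n+1}\ge2R_n$ and $\sum_{m<n}b_mR_m^d\le R_n$. Then $E_n$ grows faster than every power of $R_n$, and for each fixed $h>0$
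\begin{equation}\label{flat}
e^{A(hR_n)}=E_nR_n^{o(1)},\quad n\to\infty.
\end{equation}

Let $K_n=\ZZ^d\cap[R_n,2R_n)^d$. These sets are pairwise disjoint, and so are the sets $K_n+K_n$. Tensor products of Rudin-Shapiro polynomials provide signs $\epsilon_k$, $k\in K_n$, with
\begin{equation}\label{RS}
\Big|\sum_{k\in K_n}\epsilon_ke^{ik\cdot\xi}\Big|\le(2R_n)^{d/2},\quad\xi\in\RR^d.
\end{equation}
Define
\[
f=\sum_nb_n\sum_{k\in K_n}\epsilon_k\delta_k,\qquad\text{so that}\qquad|f|=\sum_nb_n\sum_{k\in K_n}\delta_k.
\]
By \eqref{flat}, $\sum_nb_nR_n^{d+1}e^{-A(hR_n)}<\infty$ for every $h$. In particular $f,|f|\in\GSd$.

Let $\varphi\in\GS$, with $|\varphi|\le C/w_h$. The total variation of either of the measures $(\varphi*\check f)f$ and $(\varphi*\check f)|f|$ is at most
\[
\sum_{m,n}b_mb_n\sum_{y\in K_m}\Big|\sum_{x\in K_n}\epsilon_x\varphi(x+y)\Big|.
\]
Here $|x+y|\ge R_{\max\{m,n\}}$, so the terms with $m\ne n$ add up to at most
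\[
C\sum_nb_nR_n^de^{-A(hR_n)}\sum_{m<n}b_mR_m^d<\infty.
\]
By the Cauchy-Schwarz inequality, Parseval's identity and \eqref{RS}, the term with $m=n$ is at most
\[
b_n^2R_n^{d/2}(2R_n)^{d/2}\Big(\sum_{k\in K_n+K_n}|\varphi(k)|^2\Big)^{1/2}\le Cb_n^2R_n^{3d/2}e^{-A(hR_n)}=R_n^{-d/4+o(1)}.
\]
This is summable, so both measures are finite and both pairs satisfy $ii)$. For $(f,f)$, condition $iii)$ is the same as $ii)$, and $iv)$ follows from Theorem \ref{main} $a)$.

For the negative assertions, let $\lambda(x)=\kappa(x)\prod_{j=1}^d\frac{\sin\pi x_j}{\pi x_j}$. The second factor is an average of the functions $e^{i\xi\cdot x}$ over $\xi\in[-\pi,\pi]^d$, so it lies in $\SSS_0$. Hence $\lambda\in\SSS_2$. Moreover, $\lambda(0)=1$ and $\lambda$ vanishes at the other points of $\ZZ^d$. Set
\[
\varphi_0=\sum_nE_n^{-1}R_n^{-d/8}\sum_{k\in K_n+K_n}\lambda(\cdot-k),\qquad\chi_n=\sum_{k\in K_n}\epsilon_k\lambda(\cdot-k).
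\]
By \eqref{flat}, $E_n^{-1}R_n^{-d/8}w_{2h}(k)$ is bounded for $k\in K_n+K_n$, uniformly in $n$. So \eqref{max} and \eqref{sum} give $\|\varphi_0\|_{h,1}\le C\|\lambda\|_{2h,2}$, and $\varphi_0\in\GS$. Also $\chi_n\in\SSS_2$, and $\chi_n$ is bounded in $\SSS_0$ by \eqref{sum}. However,
\[
\langle f\otimes f,\varphi_0^\Delta(\chi_n\otimes\chi_n)\rangle=b_n^2\sum_{x,y\in K_n}\varphi_0(x+y)=R_n^{d/8}\to\infty.
\]
Thus $i)$ fails for $(f,f)$. Since $\varphi_0\ge0$ on $\ZZ^d$, we also have
\[
\langle(\varphi_0*|f|^\vee)f,\chi_n\rangle=b_n\sum_{x\in K_n}\sum_mb_m\sum_{y\in K_m}\varphi_0(x+y)\ge R_n^{d/8}.
\]
Thus $iii)$ fails for $(f,|f|)$.
\end{proof}

Condition $iv)$ and formula \eqref{chev} make sense for all weight sequences. We now show that they cannot give a convolution on $\GSd$ unless $M_p$ satisfies $(M.2)$.

\begin{theorem}\label{sharpM}
Let $M_p$ fail $(M.2)$ and let $A_p$ be arbitrary. There is $f_0\in\GSd$ such that the pair $f_1=f_2=f_0$ satisfies $iv)$, but no $f\in\GSd$ satisfies \eqref{chev}. Moreover, for some $\varphi\in\GS$, the function $\varphi*\check f_0$ is not ultradifferentiable of class $*$ in any neighborhood of the origin.
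\end{theorem}

\begin{proof}
Since \eqref{M2} fails, $2M(\rho)-M(n^2\rho)$ is unbounded above for every $n$. So there are $\rho_n>0$ with
\[
2M(\rho_n/n)\ge M(n\rho_n)+n,\qquad p_n:=m(\rho_n/n)\ge n.
\]
Put $P(\tau)=\sum_n(\tau/n)^{p_n}/M_{p_n}$. Then $P(\tau)\ge e^{M(\rho_n/n)}$ for $\tau\ge\rho_n$. Let $D_1=-i\partial_1$ and $\langle f_0,\varphi\rangle=P(D_1)\varphi(0)$. For every $h>0$, the function $g_\varphi=\varphi*\check f_0=P(D_1)\varphi$ satisfies
\[
|g_\varphi(t)|\le\|\varphi\|_{h,1}w_h(t)^{-1}\sum_n(nh)^{-p_n},
\]
and the series converges. Hence $f_0\in\GSd$ and $g_\varphi\in L^1\cap L^\infty$, which gives $iv)$.

Suppose that $f$ satisfies \eqref{chev}. By Parseval's identity,
\[
\langle f,\varphi*\psi\rangle=\int g_\varphi(t)g_\psi(-t)dt=(2\pi)^{-d}\int P(\xi_1)^2\hat\varphi(\xi)\hat\psi(\xi)d\xi.
\]
Choose $\varphi=e^{i\rho_nx_1}\kappa$ and $\psi=e^{i\rho_nx_1}\check\kappa$. As $\kappa$ is real, $|\hat\kappa|$ is even and $\hat\varphi(\xi)\hat\psi(\xi)=|\hat\kappa(\xi_1-\rho_n,\xi_2,\dots,\xi_d)|^2$. Keeping only the region $\xi_1\ge\rho_n$, we get
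\[
\langle f,\varphi*\psi\rangle\ge\tfrac12\|\kappa\|_{L^2}^2\,e^{2M(\rho_n/n)}\ge\tfrac12\|\kappa\|_{L^2}^2\,e^{n+M(n\rho_n)}.
\]
On the other hand $\varphi*\psi=e^{i\rho_nx_1}(\kappa*\check\kappa)$. By \eqref{leib} and \eqref{trans}, $|\langle f,\varphi*\psi\rangle|\le Ce^{M(2h\rho_n)}$ for some $h$ and all $n$. This is a contradiction.

Finally, suppose that every $g_\varphi$ were of class $*$ near the origin. Then $\langle f,\varphi\rangle=P(D_1)g_\varphi(0)$ would be defined for all $\varphi\in\GS$. This functional is an iterated pointwise limit of linear combinations of the continuous functionals $\varphi\mapsto g_\varphi(t)$. It would therefore be continuous, as $\GS$ is barreled. Since $g_{\varphi*\psi}=g_\varphi*\psi$, it would satisfy $\langle f,\varphi*\psi\rangle=(g_\varphi*g_\psi)(0)$. This is \eqref{chev}, which we have just excluded.
\end{proof}

By \cite[Theorem 1.1]{DNV1}, a non-trivial space $\GS$ is nuclear if and only if both $M_p$ and $A_p$ satisfy $(M.2)'$. Combining this with Theorems \ref{main}, \ref{sharpA} and \ref{sharpM}, we arrive at the following characterization.

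\begin{corollary}\label{final}
Let $M_p$ and $A_p$ be weight sequences with $\GS(\RR^d)\ne\{0\}$. Every pair satisfying $iv)$ admits an $f\in\GSd$ obeying \eqref{chev} if and only if $M_p$ satisfies $(M.2)$. In that case the following statements are equivalent:
\begin{itemize}
\item[$a)$] conditions $i)$--$iv)$ are equivalent for all $f_1,f_2\in\GSd$;
\item[$b)$] $iv)$ implies $i)$ for all $f_1,f_2\in\GSd$;
\item[$c)$] $ii)$ implies $iii)$ for all $f_1,f_2\in\GSd$;
\item[$d)$] $A_p$ satisfies $(M.2)'$;
\item[$e)$] $\GS(\RR^d)$ is nuclear.
\end{itemize}
\end{corollary}

\end{document}
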